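\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qb}{\overline{\mathbb{Q}}_p}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\ord}{ord}
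\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cd}{cd}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of Lim's theorem on the order of vanishing of characteristic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Lim has expressed the order of vanishing of the characteristic element of the Selmer group of an elliptic curve over a $p$-adic Lie extension in terms of Selmer coranks. We give one short argument for his three theorems, which concern regular representations, Artin twists and false Tate extensions. The order of vanishing is treated as a Jordan--H\"older multiplicity, and the correction terms in the descent to the cyclotomic extension are read off from the character $\det(1-\mathrm{Ad}\,g)$. The pro-$p$ and cohomological finiteness hypotheses of the original theorems are not needed. We also correct two details in the definition of the local term.

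\medskip
\noindent Keywords and Phrases: Selmer complex, characteristic element, Lie algebra homology.

\smallskip
\noindent Mathematics Subject Classification 2020: 11R23, 11G05.
\end{abstract}

\section{Introduction}

In non-commutative Iwasawa theory, the role of the characteristic power series is played by an element of a localized $K_1$-group, constructed by Venjakob \cite{Ve} and Coates--Fukaya--Kato--Sujatha--Venjakob \cite{CF+}. Its evaluations at Artin representations are Akashi series. For Selmer groups, such series were calculated by Coates--Schneider--Sujatha \cite{CSS} and Zerbes \cite{Ze}, and Lim \cite{Lim} went on to relate their orders of vanishing to Selmer coranks over number fields. The purpose of this paper is to simplify the proof of Lim's results.

Fix an odd prime $p$, a number field $F$ and an elliptic curve $E/F$. Let $F_\infty/F$ be a Galois extension which contains the cyclotomic $\Zp$-extension $F^\cyc$, is ramified at finitely many primes, and whose group $G$ is a $p$-adic Lie group with no element of order $p$. Put $H=\Gal(F_\infty/F^\cyc)$ and $\Gamma=G/H$. The Pontryagin dual of the $p$-primary Selmer group $\Sel(E/\mL)$ is written $X(E/\mL)$. Lim's conditions on $E$ are as follows.
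\begin{itemize}
\item[\textbf{(S1)}] At every $v\mid p$, the reduction is good ordinary or multiplicative.
\item[\textbf{(S2)}] If it is split multiplicative at $v\mid p$, then $E/F_v$ descends to a split multiplicative curve over $\Qp$.
\item[\textbf{(S3)}] Non-split multiplicative reduction above $p$ stays non-split throughout $F_\infty/F$.
\end{itemize}
\emph{We always assume} (S1), \emph{and that $X(E/F_\infty)$ lies in the category $\M_H(G)$} (see Subsection \ref{ss:char}). Then $X(E/F_\infty)$ has a characteristic element $\xi_E$. Its evaluation $\Phi_\rho(\xi_E)$ at an Artin representation $\rho$ of $G$ is a quotient of power series in one variable $T$. A torsion Iwasawa module $X$ for a $\Zp$-extension is called \emph{semisimple} if the Galois group acts semisimply on $X\otimes\Qp$. This is the property conjectured for dual Selmer groups by Greenberg \cite[Conjecture 1.12]{Gr}.

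The main theorem of \cite{Lim} (Theorem 5.3 there) concerns the regular representation $\reg_L$ of $\Gal(L/F)$.

\begin{theorem}\label{thm:reg}
Assume $\mathrm{(S2)}$ and $\mathrm{(S3)}$. Let $L/F$ be a finite Galois subextension of $F_\infty/F$ which has property $\mathbf{(M_p)}$ and for which $X(E/L^\cyc)$ is semisimple. Then
\[ \ord_{T=0}\Phi_{\reg_L}(\xi_E)=\corank_{\Zp}\Sel(E/L)+m_p(L). \]
\end{theorem}

Lim also assumes that $F_\infty/L$ is pro-$p$. The property $\mathbf{(M_p)}$ and the integer $m_p(L)$ involve only the split multiplicative primes above $p$, and are given in Definition \ref{def:Mp}. That definition corrects two details of the wording in \cite{Lim}, with which the formula does not always hold (see Remark \ref{rem:def} and Section \ref{s:ex}). No case is left out as a result, since Theorem \ref{thm:reg2} determines the order without assuming $\mathbf{(M_p)}$ at all.

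We deduce Theorem \ref{thm:reg} from a formula valid for every $\rho$. For a finite-dimensional representation $Y$, let $\langle Y,\rho\rangle$ be the number of trivial composition factors of $Y\otimes\rho^*$, and put $\lambda(Y)=\sum_i(-1)^i[\bigwedge^iY]$. For a prime $v$ of $F$, let $\h_v$ be the Lie algebra of a decomposition group of $H$ above $v$, with the adjoint action of $\Gal(\overline F_v/F_v)$. If $v\mid p$ is multiplicative, let $\chi_v$ be the trivial character in the split case and the unramified quadratic character in the non-split case. Taking multiplicities for $\Gal(\overline F_v/F_v)$, set
\[ \delta_v(\rho)=\big\langle \chi_v\cdot(1-\lambda(\h_v)),\,\rho\big\rangle. \]
For all other $v$, set $\delta_v(\rho)=0$.

\begin{theorem}\label{thm:formula}
Let $L/F$ be a finite Galois subextension of $F_\infty/F$, and let $\rho$ be a representation of $\Gal(L/F)$. Then $X(E/L^\cyc)\otimes\Qp$ is finite-dimensional, and
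\[ \ord_{T=0}\Phi_\rho(\xi_E)=\big\langle X(E/L^\cyc)\otimes\Qp,\,\rho\big\rangle+\sum_v\delta_v(\rho). \]
\end{theorem}

The same formula gives the other two theorems of \cite{Lim}, on Artin twists and on false Tate extensions (see Theorem \ref{thm:artin}). It also covers Artin twists with multiplicative reduction over an arbitrary $F_\infty$, a case raised in the introduction of \cite{Lim}.

The proof has two steps. First, a single spectral sequence compares the Selmer groups over $F_\infty$ and $L^\cyc$, up to terms coming from global and local torsion points. Second, these terms are evaluated. Away from $p$ they vanish by local duality. The others are multiplicities in virtual representations with character $\tr(g\,|\,U)\det(1-\mathrm{Ad}\,g)$, where $\dim U\le2$, and are found by a calculation with $2\times2$ matrices.

Several ingredients of the proofs in \cite{Lim} are thereby avoided:
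\begin{itemize}
\item restriction on $K_1$, and the induction formula based on Ritter--Weiss reduced norms;
\item the structure of $\Gal(L(E_{p^\infty})/L)$, and with it Serre's open image theorem and the separate case of complex multiplication;
\item the triviality criterion for Akashi series over product groups, and the induction over multi-false Tate towers;
\item the second descent for twisted Selmer groups, and the Artin formalism for Akashi series.
\end{itemize}
The one tool we add is Lazard's comparison of group and Lie algebra homology. The arithmetic results that we quote are classical facts about cyclotomic $\Zp$-extensions, all of which are also used in \cite{Lim}.

The two steps draw on known ideas. Descent through a mapping cone is the method of Selmer complexes of Nekov\'a\v{r} \cite{Ne}. Fukaya--Kato \cite[\S4]{FK} compare these complexes with Selmer groups over $p$-adic Lie extensions, and Burns--Venjakob \cite{BV} use them to study leading terms. The shape of the correction terms, and the extra zeros at split multiplicative primes, appear in \cite{Ze}. Lazard's theorem was applied to Euler characteristics by Totaro \cite{To} and Coates--Sujatha--Wintenberger \cite{CSW}, and the characteristic polynomial of $\mathrm{Ad}\,g$ plays a similar role for $p$-torsion modules in the work of Ardakov--Wadsley \cite{AW}.

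The paper is arranged as follows. Section \ref{s:alg} contains the algebra, Section \ref{s:loc} the local terms and Section \ref{s:sel} the descent. Theorem \ref{thm:reg} is proved in Section \ref{s:main}, and Artin twists are treated in Section \ref{s:artin}. The example in Section \ref{s:ex} only serves to explain Definition \ref{def:Mp}.

\section{Algebraic preliminaries}\label{s:alg}

\subsection{Multiplicities}

Let $\rho$ be an Artin representation of a profinite group, with coefficients in the ring of integers $\Op$ of a finite extension of $\Qp$. Let $W_\rho$ be the free $\Op$-module affording it, and put $W=W_\rho\otimes_\Op\Qb$. For a finite-dimensional continuous $\Qp$-representation $Y$, recall that $\langle Y,\rho\rangle$ counts the trivial composition factors of $Y\otimes W^*$. We use three elementary facts about representations in characteristic zero.
\begin{itemize}
\item[(R1)] The number $\langle Y,\rho\rangle$ depends additively on the class of $Y$ in the Grothendieck ring, and a class is determined by its character. The character of $\lambda(Y)$ is $g\mapsto\det(1-g\,|\,Y)$.
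\item[(R2)] Semisimplicity can be tested on any open subgroup. Hence $\langle Y,\rho\rangle$ is the dimension of the space of equivariant maps $W\to Y^{\mathrm{ss}}\otimes\Qb$, and Frobenius reciprocity for open subgroups holds in each variable.
\item[(R3)] If a closed normal subgroup acts on a representation through a finite quotient, then taking its coinvariants does not change the number of trivial composition factors. This follows from Maschke's theorem.
\end{itemize}

\subsection{Characteristic elements}\label{ss:char}

In the rest of this section, $G$ is any compact $p$-adic Lie group with no element of order $p$, and $H$ is a closed normal subgroup with $\Gamma=G/H\cong\Zp$. We write $\h$ for the Lie algebra of $H$ with the adjoint action of $G$, and identify $\Op[[\Gamma]]$ with $\Op[[T]]$ by choosing a generator $1+T$ of $\Gamma$.

A finitely generated $\Zp[[G]]$-module $M$ belongs to $\M_H(G)$ when $M/M[p^\infty]$ is finitely generated over $\Zp[[H]]$. We recall the following from \cite[\S3]{CF+}. These are the finitely generated torsion modules for an Ore set $\Sigma^*$, so the category is closed under subquotients and extensions. Each such $M$ has a characteristic element $\xi_M\in K_1(\Zp[[G]]_{\Sigma^*})$, that is, a preimage of its class under the boundary map. The sign is normalized so that $s\in\Sigma^*$ is a characteristic element of $\Zp[[G]]/\Zp[[G]]s$, as in the formulae of \cite{Lim}. The map $g\mapsto\rho(g)\otimes(g\bmod H)$, followed by the determinant, defines the evaluation $\Phi_\rho$. By \cite[Lemma 3.7]{CF+}, up to a unit of $\Op[[T]]$,
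\begin{equation}\label{eq:ak}
\Phi_\rho(\xi_M)=\prod_i\mathrm{char}_{\Op[[\Gamma]]}\big(H_i(H,M\otimes_{\Zp}W_\rho^*)\big)^{(-1)^i}.
\end{equation}

Fix $\rho$, and fix an open subgroup $N$ of $H\cap\ker\rho$ which is normal in $G$.

\begin{defn}
Let $B$ be a discrete $p$-primary $G$-module. If $B^\vee\otimes\Qp$ is finite-dimensional, put $\ell(B)=\langle B^\vee\otimes\Qp,\rho\rangle$. If $B^\vee\in\M_H(G)$, put
\[ e(B)=\sum_{i\ge0}(-1)^i\ell\big(H^i(N,B)\big),\qquad d(B)=\ell(B^N)-e(B). \]
\end{defn}

The sum is finite because $N$ has no element of order $p$. Its terms are defined because $B^\vee$ is finitely generated over $\Zp[[N]]$ modulo a submodule of finite exponent. Both $\ell$ and $e$ are additive in exact sequences.

\begin{lemma}\label{lem:ord}
For $M\in\M_H(G)$, we have $\ord_{T=0}\Phi_\rho(\xi_M)=e(M^\vee)$.
\end{lemma}

\begin{proof}
For a finitely generated torsion $\Op[[\Gamma]]$-module $Z$, the order of $\mathrm{char}(Z)$ at $T=0$ is the number of trivial composition factors of $Z\otimes_\Op\Qb$. As $H/N$ is finite and $N$ acts trivially on $W$,
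\[ H_i(H,M\otimes W_\rho^*)\otimes_\Op\Qb=\big(H_i(N,M)\otimes W^*\big)_{H/N}. \]
Now apply (R3) and \eqref{eq:ak}.
\end{proof}

\subsection{Modules of finite corank}

Let $B$ be a discrete $G$-module which is cofinitely generated over $\Zp$, and put $U=B^\vee\otimes\Qp$.

\begin{lemma}\label{lem:lie}
We have $e(B)=\langle U\cdot\lambda(\h),\rho\rangle$.
\end{lemma}

\begin{proof}
Lazard's theorem \cite[V.2.4.10]{La}, in dual form, says that $N$ acts on $H_i(\h,U)$ through a finite quotient and that $H_i(N,U)\cong H_i(\h,U)_N$. The isomorphism is natural in the pair $(N,U)$, hence $G$-equivariant. By (R3), $\ell(H^i(N,B))=\langle H_i(\h,U),\rho\rangle$. The spaces $H_i(\h,U)$ are the homology of the $G$-equivariant complex $\bigwedge^\bullet\h\otimes U$, so their alternating sum is $U\cdot\lambda(\h)$.
\end{proof}

\begin{lemma}\label{lem:van}
If $\dim U\le2$ and $B^{H'}$ is finite for every open subgroup $H'$ of $H$, then $d(B)=0$.
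\end{lemma}

\begin{proof}
Since $\ell(B^N)=0$, it is enough by Lemma \ref{lem:lie} and (R1) to show that
\[ \tr(g\,|\,U)\cdot\det(1-g\,|\,\h)=0\qquad\text{for all }g\in G. \]
Some open subgroup $H'$ of $H$ acts trivially on $U/\h U$, and $U_{H'}=0$ by hypothesis. Therefore $\h U=U$.

Suppose that both factors are non-zero for some $g$; in particular $U\ne0$. Extend scalars to $\Qb$, and let $\mathfrak a$ be the image of $\h$ in $\End(U)$. This Lie algebra is stable under conjugation by $g$, which does not have the eigenvalue $1$ on it.

If $g$ has only one eigenvalue on $U$, conjugation by $g$ is unipotent, and so $\mathfrak a=0$. Otherwise $g=\mathrm{diag}(a,b)$ in some basis, with $a\ne b$, and with $a\neq-b$ because the trace is non-zero. Conjugation by $g$ then has three distinct eigenvalues $1$, $a/b$, $b/a$. The eigenspaces are the diagonal matrices and the lines spanned by the matrix units $e_{12}$ and $e_{21}$. Thus $\mathfrak a$ is spanned by a subset of $\{e_{12},e_{21}\}$. It cannot contain both, as their bracket is diagonal and non-zero. In every case $\mathfrak aU\ne U$, a contradiction.
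\end{proof}

\section{Elliptic curves over local fields}\label{s:loc}

We return to the setting of Theorem \ref{thm:formula}, and put
\[ A=E_{p^\infty},\qquad K=L^\cyc,\qquad N=\Gal(F_\infty/K). \]
For each finite prime $v$ of $F$, fix an embedding $\overline F\subset\overline F_v$, and write $\mL_v=\mL F_v$ for $F\subseteq\mL\subseteq F_\infty$. Let $G_v$, $H_v$, $N_v$ be the decomposition groups in $G$, $H$, $N$. The group $G_v/H_v$ is open in $\Gamma$, so Section \ref{s:alg} applies to these groups and to $\rho|_{G_v}$. We denote the resulting invariants by $\ell_v$, $e_v$, $d_v$.

Let $D_v$ be the following quotient of the $\Gal(\overline F_v/F_v)$-module $A$:
\[ D_v=\begin{cases} A & \text{if } v\nmid p,\\
\widetilde E_{v,p^\infty} & \text{if } v\mid p \text{ is good ordinary, with reduced curve } \widetilde E_v,\\
(\Qp/\Zp)(\chi_v) & \text{if } v\mid p\text{ is multiplicative.}\end{cases} \]
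The last quotient comes from the Tate parametrization. Put $B_v=D_v(F_{\infty,v})$.

\begin{lemma}\label{lem:loc}
For every finite prime $v$, we have $d_v(B_v)=\delta_v(\rho)$.
\end{lemma}

\begin{proof}
\emph{Good ordinary primes above $p$.} Every finite extension of $F_v^\cyc$ has a finite residue field, so $D_v$ has finitely many points over it. Lemma \ref{lem:van} gives $d_v(B_v)=0$.

\emph{Multiplicative primes above $p$.} Suppose that $\chi_v$ does not factor through $G_v$. Then some element of $\Gal(\overline F_v/F_{\infty,v})$ acts as $-1$ on $D_v$ and on each $\chi_v\otimes\bigwedge^i\h_v\otimes W^*$, and both sides vanish. Otherwise $B_v^\vee\otimes\Qp=\chi_v$. Then $\ell_v(B_v^{N_v})=\langle\chi_v,\rho\rangle$ by (R3), and $e_v(B_v)=\langle\chi_v\lambda(\h_v),\rho\rangle$ by Lemma \ref{lem:lie}.

\emph{Primes not above $p$.} Here $K_v$ is the unramified $\Zp$-extension of $L_v$, so the Sylow pro-$p$ subgroups of $\Gal(\overline F_v/K_v)$ are isomorphic to $\Zp$. The quotient $N_v$ has no element of order $p$, whence $\cd_pN_v\le1$ and $d_v(B_v)=\ell_v(H^1(N_v,B_v))$. Let $\gamma$ generate $\Gal(K_v/L_v)$. Inflation and restriction give
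\[ H^1(N_v,B_v)^{\gamma}\hookrightarrow H^1(K_v,A)^{\gamma}\twoheadleftarrow H^1(L_v,A). \]
The last group is finite, being dual to $E(L_v)[p^\infty]$. So $\gamma$ does not have the eigenvalue $1$ on $H^1(N_v,B_v)^\vee\otimes\Qp$. Since $\gamma$ acts trivially on $W$, we get $d_v(B_v)=0$.
\end{proof}

\section{Selmer groups over $p$-adic Lie extensions}\label{s:sel}

Let $S$ be a finite set of finite primes of $F$ containing those above $p$, those of bad reduction and those ramified in $F_\infty$. Write $G_S(\mL)$ for the Galois group over $\mL$ of the maximal extension of $F$ unramified outside $S$ and infinity. As $p$ is odd, the infinite primes impose no Selmer conditions.

\subsection{The cyclotomic $\Zp$-extension}

We quote four classical results about $K=L^\cyc$. Put $\Gamma_L=\Gal(K/L)$, and write $D_w=D_v$ for $w\mid v$.
\begin{itemize}
\item[(C1)] (Ribet \cite{Ri}.) The curve $E$ has finitely many torsion points over any finite extension of $F^\cyc$.
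\item[(C2)] (Coates--Greenberg \cite[\S4]{CG}; see also \cite[\S2]{Gr}.) The group $\Sel(E/K)$ is the kernel of $H^1(G_S(K),A)\to\bigoplus_{w\mid S}H^1(K_w,D_w)$, and $H^1(K_w,D_w)\cong H^1(K_w,E)[p^\infty]$.
\item[(C3)] (\cite[Theorem 7.2]{HV}, with (C1); see also \cite[Proposition 3.3]{Lim15}.) If $X(E/K)$ is $\Zp[[\Gamma_L]]$-torsion, then the map in (C2) is onto and $H^2(G_S(K),A)=0$.
\item[(C4)] (The control theorem, \cite[Proposition 3.7 and the remarks following it]{Gr}.) Suppose that $\log_p\mathrm{N}_{L_w/\Qp}(q_w)\ne0$ at each split multiplicative prime $w\mid p$ of $L$, where $q_w$ is the Tate period. Then $X(E/K)_{\Gamma_L}\to X(E/L)$ has finite kernel and cokernel.
\end{itemize}
The hypothesis of (C4) follows from (S2) and (S3). Indeed, these give $q_w\in\Qp$, and $q_w$ is transcendental by \cite{BDGP} because $j(E)$ is algebraic. Thus $\log_pq_w\neq0$.

The hypothesis of (C3) always holds for us. Indeed, the kernel of $\Sel(E/K)\to\Sel(E/F_\infty)^N$ lies in $H^1(N,A(F_\infty))$, which has finite corank. As $X(E/F_\infty)\in\M_H(G)$, it follows that $X(E/K)\otimes\Qp$ is finite-dimensional.

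\begin{lemma}\label{lem:ss}
Assume $\mathrm{(S2)}$ and $\mathrm{(S3)}$. If $\Gamma$ acts semisimply on $Z=(X(E/K)\otimes W^*)_H$, then
\[ \langle X(E/K)\otimes\Qp,\rho\rangle=\langle X(E/L)\otimes\Qp,\rho\rangle. \]
This applies in particular if $X(E/K)$ is semisimple.
\end{lemma}

\begin{proof}
By (R3) and semisimplicity, the left side is $\dim Z_\Gamma$. By (C4), $Z_\Gamma=(X(E/L)\otimes W^*)_{\Gal(L/F)}$, whose dimension is the right side. For the last assertion, note that $\Gamma_L$ acts trivially on $W$ and has open image in $\Gamma$.
\end{proof}

\subsection{Descent from $F_\infty$}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\mL$ be $K$ or $F_\infty$. For a discrete global or local Galois module $B$, let $B_\mL$ be the module of locally constant functions $f:\Gal(\mL/F)\to B$. It has the Galois action $(\sigma f)(x)=\sigma f(\sigma^{-1}x)$, and a commuting action of $G$ by right translation. Using continuous cochains, form the complex of discrete $G$-modules
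\[ C_\mL=\Cone\Big(C^\bullet(G_S(F),A_\mL)\longrightarrow\bigoplus_{v\in S}C^\bullet\big(F_v,(D_v)_\mL\big)\Big)[-1]. \]
By Shapiro's lemma, the two complexes inside the cone compute the global and local cohomology over $\mL$. The complex $C_{F_\infty}$ is the direct limit of the $C_{L^\cyc}$ as $L$ grows. Put $P=A(F_\infty)$ and $D=\bigoplus_{v\in S}\Ind_{G_v}^GB_v$. The long exact sequence of the cone and (C2) give exact sequences
\begin{gather}
0\to H^0(C_K)\to P^N\to D^N\to H^1(C_K)\to\Sel(E/K)\to0,\label{eq:K}\\
0\to H^0(C_{F_\infty})\to P\to D\to H^1(C_{F_\infty})\to\Sel(E/F_\infty)\to0.\label{eq:inf}
\end{gather}
Each $HG_v$ is open in $G$, so $D^\vee$ is finitely generated over $\Zp[[H]]$. Hence the duals of all terms of \eqref{eq:inf} lie in $\M_H(G)$.

We have $H^2(C_K)=0$ by (C3). We also have $H^j(C_K)=0$ for $j\ge3$, because $\cd_pG_S(K)\le2$ and $\cd_pK_w\le1$ \cite[8.3.18, 7.1.8]{NSW}. This holds for every $L$, so $H^j(C_{F_\infty})=0$ for $j\ge2$ as well.

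Each term of $C_{F_\infty}$ consists of the locally constant functions from $G$ to a discrete group, and is therefore $N$-acyclic. Moreover $(C_{F_\infty})^N=C_K$. So there is a spectral sequence of $G/N$-modules
\[ H^i\big(N,H^j(C_{F_\infty})\big)\Longrightarrow H^{i+j}(C_K) \]
with finitely many non-zero terms. Taking the alternating sum of $\ell$, we obtain
\[ e\big(H^1(C_{F_\infty})\big)-e\big(H^0(C_{F_\infty})\big)=\ell\big(H^1(C_K)\big)-\ell\big(H^0(C_K)\big). \]
By \eqref{eq:K} and \eqref{eq:inf}, this reads
\[ e\big(\Sel(E/F_\infty)\big)=\ell\big(\Sel(E/K)\big)+d(D)-d(P). \]

The left side is $\ord_{T=0}\Phi_\rho(\xi_E)$ by Lemma \ref{lem:ord}. We have $d(P)=0$ by Lemma \ref{lem:van} and (C1). Finally, Shapiro's lemma gives
\[ H^i(N,\Ind_{G_v}^GB_v)=\Ind_{G_v/N_v}^{G/N}H^i(N_v,B_v), \]
and $G_v/N_v$ is open in $G/N$. So $d(D)=\sum_vd_v(B_v)=\sum_v\delta_v(\rho)$, by (R2) and Lemma \ref{lem:loc}.
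\end{proof}

\section{The main result}\label{s:main}

For a prime $w$ of $L$, choose a prime of $F_\infty$ above it, and let $\h_w$ be the Lie algebra of $\Gal(F_{\infty,w}/L_w^\cyc)$. Taking multiplicities for $\Gal(F_{\infty,w}/L_w)$, put
\[ m_w=1-\langle\lambda(\h_w),\mathbf 1\rangle. \]

\begin{defn}[cf.\ {\cite[Definition 5.1]{Lim}}]\label{def:Mp}
The field $L$ has property $\mathbf{(M_p)}$ if each of its split multiplicative primes $w\mid p$ is of one of the following types.
\begin{itemize}
\item[(I)] There is a Galois extension $\mL/L_w$ with $L_w^\cyc\subseteq\mL\subseteq F_{\infty,w}$ whose group is the direct product of $Q=\Gal(\mL/L_w^\cyc)$ and a copy of $\Gal(L_w^\cyc/L_w)$, and every element of $Q$ has infinite centralizer in $Q$. (The last condition holds whenever $Q$ has positive dimension and is torsion-free or abelian.)
\item[(II)] We have $\mu_p\subset L_w$ and $F_{\infty,w}=L_w(\mu_{p^\infty},\alpha_1^{1/p^\infty},\dots,\alpha_r^{1/p^\infty})$ for some $\alpha_i\in L_w^\times$.
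\end{itemize}
The number of primes of $L$ of type (I) is denoted by $m_p(L)$.
\end{defn}

The following statement contains Theorem \ref{thm:reg}.

\begin{theorem}\label{thm:reg2}
Assume $\mathrm{(S2)}$ and $\mathrm{(S3)}$. Let $L/F$ be a finite Galois subextension of $F_\infty/F$ with $X(E/L^\cyc)$ semisimple. Then
\[ \ord_{T=0}\Phi_{\reg_L}(\xi_E)=\corank_{\Zp}\Sel(E/L)+\sum_wm_w, \]
where $w$ runs over the split multiplicative primes of $L$ above $p$. We have $m_w=1$ for $w$ of type $\mathrm{(I)}$, and $m_w=0$ for $w$ of type $\mathrm{(II)}$.
\end{theorem}

\begin{proof}
Take $\rho=\reg_L$ in Theorem \ref{thm:formula}. By Lemma \ref{lem:ss}, the first term is $\dim X(E/L)\otimes\Qp$. If $v\mid p$ is non-split multiplicative, then $\chi_v$ does not factor through $G_v$ by (S3), and so $\delta_v(\rho)=0$. If $v\mid p$ is split multiplicative, then $\delta_v(\rho)=\sum_{w\mid v}m_w$ by (R2), because $\reg_L$ restricts to $\bigoplus_{w\mid v}\Ind_{L_w}^{F_v}\mathbf 1$. This proves the formula.

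Let $w$ be of type (I). The Lie algebra of $Q$ is a quotient of $\h_w$. Any $g\in\Gal(F_{\infty,w}/L_w)$ acts on it through its component $x\in Q$, and so fixes the Lie algebra of the centralizer of $x$, which is non-zero. Hence $\det(1-g\,|\,\h_w)=0$ for all $g$. By (R1), $\lambda(\h_w)=0$ and $m_w=1$.

Let $w$ be of type (II). By Kummer theory, $\h_w$ is a sum of copies of $\Qp(1)$, so $\bigwedge^i\h_w$ is a sum of copies of $\Qp(i)$. Only $i=0$ contributes a trivial factor, and $m_w=0$.
\end{proof}

\begin{remark}\label{rem:def}
Definition \ref{def:Mp} differs from the wording of \cite[Definition 5.1]{Lim} in two places.

(i) There, $m_p(L)$ counts primes of $L^\cyc$. The two counts agree unless a prime of type (I) splits in $L^\cyc/L$. When one does, Theorem \ref{thm:reg2} shows that the count over $L$ is the correct one, in agreement with \cite[Theorem 1.3]{Ze}. The reason is that the $p^a$ primes of $L^\cyc$ above $w$ together contribute the factor $(1+T)^{p^a}-1$, whose zero at $T=0$ is simple.

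(ii) There, $Q$ is a pro-$p$ group which is only required to have positive dimension. This implies our condition unless $Q$ has a torsion element with finite centralizer. In that case Theorem \ref{thm:reg2} still gives the order, but $m_w$ need not be $1$; see Section \ref{s:ex}.
\end{remark}

\section{Artin twists}\label{s:artin}

Let $\rho$ be an absolutely irreducible representation of $\Gal(L/F)$, and let $s_{E,\rho}$ be its multiplicity in $X(E/L)\otimes\Qb$. The twisted Selmer group $\Sel(\tw_\rho(E)/F^\cyc)$ is defined as in (C2), over $F^\cyc$ and with coefficients $A\otimes W_\rho$ and $D_w\otimes W_\rho$. Its dual is $X(\tw_\rho(E)/F^\cyc)$.

\begin{theorem}\label{thm:artin}
Suppose that $X(E/L^\cyc)$ or $X(\tw_\rho(E)/F^\cyc)$ is semisimple. Under $\mathrm{(S2)}$ and $\mathrm{(S3)}$,
\[ \ord_{T=0}\Phi_\rho(\xi_E)=s_{E,\rho}+\sum_v\delta_v(\rho). \]
In each of the following cases, $\mathrm{(S2)}$ and $\mathrm{(S3)}$ hold and the order equals $s_{E,\rho}$.
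\begin{enumerate}
\item[$(a)$] The reduction of $E$ is good ordinary at every prime above $p$.
\item[$(b)$] $F=\Q$ and $F_\infty=\Q(\mu_{p^\infty},m^{1/p^\infty})$ for a non-zero integer $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Restriction and corestriction give maps in both directions between $\Sel(\tw_\rho(E)/F^\cyc)$ and $(\Sel(E/K)\otimes W_\rho)^H$. Both composites are multiplication by $[K:F^\cyc]$. Hence $X(\tw_\rho(E)/F^\cyc)\otimes_\Op\Qb$ is the space $Z$ of Lemma \ref{lem:ss}. Under either hypothesis, the formula now follows from that lemma and Theorem \ref{thm:formula}.

In case (a), there are no multiplicative primes above $p$. In case (b), (S2) is clear, and (S3) holds because $p$ is totally ramified in $\Q(\mu_p)$ and $F_\infty/\Q(\mu_p)$ is pro-$p$. Also $\h_p\subseteq\Qp(1)$. Since the cyclotomic character of $\Gal(\Qb/\Qp)$ has infinite order, $\delta_p(\rho)=0$.
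\end{proof}

Case (a) is \cite[Theorem 6.5]{Lim} without its finiteness hypotheses (c) and (d). Case (b) contains \cite[Theorem 6.7]{Lim}.

\section{An example}\label{s:ex}

We show that positive dimension of $Q$ is not enough in type (I). Let $E/\Q$ have split multiplicative reduction at $p$, with $\Sel(E/\Q(\mu_{p^\infty}))$ finite. Such curves are considered in \cite[\S7.2]{Lim}, which refers to \cite[\S7]{Lee} for numerical instances.

Put $F=\Q(\mu_p)$, $k=F(p^{1/p})$, $\Delta=\Gal(k/F)$ and $\q=\Qp[\Delta]/\Qp$. The prime $p$ is totally ramified in $k$. After tensoring with $\Qp$, the principal local units of $k$ at $p$ become $\Qp[\Delta]^{p-1}$, while the global units embed in $\Qp[\Delta]^{(p-1)/2}$. Class field theory therefore gives a $\Zp^{p-1}$-extension $k'/k$, Galois over $F$, with Lie algebra $\q$ and with open inertia group at $p$. Let
\[ F_\infty=k'(\mu_{p^\infty},p^{1/p^\infty}). \]
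Its group $G$ is an extension of the false Tate group $\Zp\rtimes\Zp$ by a subgroup of $\Zp^{p-1}$, so it is pro-$p$ and torsion-free. By inflation--restriction, $\Sel(E/F^\cyc)\to\Sel(E/F_\infty)^H$ has cofinitely generated cokernel over $\Zp$. By Nakayama's lemma, $X(E/F_\infty)$ is then finitely generated over $\Zp[[H]]$.

Let $L=\Q(\mu_{p^n})$, and let $w$ be its prime above $p$. The group $\Gal(F_{\infty,w}/L_w)$ maps onto $\Delta$, because $k_w/\Qp$ is not abelian. So $\q$ has neither $\Qp$ nor $\Qp(1)$ as a composition factor. It follows that $\h_w=\Qp(1)\oplus\q$, and that $k'_w\cap L_w^\cyc$ has finite degree over $\Qp$. Choose $n$ so large that $L_w$ contains this intersection. Then
\[ \Gal(k'_wL_w^\cyc/L_w)=Q\times\Gal(L_w^\cyc/L_w),\qquad\dim Q=p-1. \]
The wording of \cite[Definition 5.1]{Lim} would give $m_p(L)=1$. However, $\det(1-g\,|\,\q)=p$ for $1\neq g\in\Delta$, and so
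\[ \langle\lambda(\h_w),\mathbf 1\rangle=\big\langle(1-\Qp(1))\lambda(\q),\mathbf 1\big\rangle=\frac1p\sum_{g\in\Delta}\det(1-g\,|\,\q)=p-1. \]
As $X(E/L^\cyc)$ and $\Sel(E/L)$ are finite, Theorem \ref{thm:reg2} gives $\ord_{T=0}\Phi_{\reg_L}(\xi_E)=2-p$.

\end{document}
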